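\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbf Q}
\newcommand{\var}{\operatorname{var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ex}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\begin{document}

\title{Quasi-identities of finite inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite inverse semigroups embed into a finite semigroup with a finite basis of quasi-identities. The answer consists of three conditions that can be read from the multiplication table, and it extends Olshanskii's criterion for finite groups. We also prove that the six-element Brandt monoid has a finite basis of quasi-identities. Thus a finite semigroup may have a finite basis of quasi-identities and no finite basis of identities. As further applications, we solve the finite basis problem for the quasi-identities of all finite Brandt semigroups and symmetric inverse monoids, and show that the class of finite semigroups with a finite basis of quasi-identities is closed neither under subsemigroups nor under direct products.
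\end{abstract}

\section{Introduction}

A {\em quasi-identity} is a universally quantified implication
\[
u_1\approx v_1\ \&\ \cdots\ \&\ u_n\approx v_n\ \rightarrow\ u\approx v .
\]
A semigroup $S$ is {\em finitely q-based} (FQB) if the quasivariety $\Q(S)$ that it generates is defined by finitely many quasi-identities. A finite semigroup is {\em strongly non-finitely q-based} (SNFQB) if it lies in $\Q(U)$ for no finite FQB semigroup $U$, or equivalently, if it embeds into no finite FQB semigroup. Throughout, multiplication is the only operation, also for groups, monoids and inverse semigroups.

In 1974, A.~Olshanskii \cite{Ol2} proved that a finite group is FQB if and only if its Sylow subgroups are abelian. In 1980, M.~Sapir \cite{MS80} proved that a finite completely simple semigroup is FQB if and only if it is the direct product of such a group and a rectangular band. In both classes, the semigroups that are not FQB are SNFQB. Normal bands are FQB by a theorem of J.~Gerhard and A.~Shafaat \cite{GS}. The most general negative result is due to M.~Jackson and M.~Volkov \cite{JV}: a finite semigroup is SNFQB if its quasivariety contains a semigroup of index greater than two or a $3$-nilpotent semigroup with a non-zero product.

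These results are surveyed by S.~Margolis, F.~Saliola and B.~Steinberg in \cite[Sections 2 and 6]{MSS}. They single out the recognition of finite FQB semigroups as a major open problem and point out how few positive examples are known. For identities, one of the main tools is M.~Sapir's description \cite{MS87,MS87a} of the {\em inherently non-finitely based} finite semigroups, those which lie in no locally finite finitely based variety. The literal analogue of this property for quasi-identities never occurs in a finite semigroup \cite{MaS}, so its role passes to the property of being SNFQB.

\begin{question}\label{q1}
Which finite semigroups are strongly non-finitely q-based?
\end{question}

The groups, completely simple semigroups and bands that are FQB by the results above also have finite bases of identities. This raises a second basic question.

\begin{question}\label{q2}
Does every finite FQB semigroup have a finite basis of identities?
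\end{question}

In this article we answer Question \ref{q1} for all inverse semigroups and give a negative answer to Question \ref{q2}.

Call an idempotent $e$ of an inverse semigroup $S$ {\em essential} if some element $v\ne e$ of $eSe$ satisfies $gv=g$ for all idempotents $g<e$. Let $K_e$ be the group of all units of $eSe$ that satisfy these equations. We prove (Theorem \ref{main}) that a finite inverse semigroup $S$ embeds into a finite FQB semigroup if and only if the following conditions hold.

\begin{itemize}
\item[(C1)] Every subgroup of $S$ has abelian Sylow subgroups.
\item[(C2)] The $\mathcal D$-class of every essential idempotent contains at most two idempotents.
\item[(C3)] If the $\mathcal D$-class of an idempotent $e$ contains another idempotent, then $|K_e|$ is coprime to the order of the commutator subgroup $G'$ of every subgroup $G$ of $S$.
\end{itemize}

For groups, only Olshanskii's condition (C1) remains. Condition (C2) is close to the theorem of Jackson and Volkov, although its failure need not produce a nilpotent semigroup. Condition (C3) is of a different kind, since it relates subgroups from different $\mathcal D$-classes.

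The sufficiency of (C1)--(C3) comes from a family of FQB inverse monoids (Theorem \ref{fqb}). One of them generates the same quasivariety as the six-element Brandt monoid $B_2^1$, so $B_2^1$ is FQB (Corollary \ref{brandt}). This monoid is P.~Perkins' classical example \cite{P} of a finite semigroup without a finite basis of identities, and it is inherently non-finitely based \cite{MS87}. We know of no earlier answer to Question \ref{q2}.

In the last section we exhibit two finite FQB inverse semigroups whose direct product is SNFQB, and a finite inverse semigroup that is neither FQB nor SNFQB. By the second example, Theorem \ref{main} does not by itself describe the FQB inverse semigroups. We leave that description open, as well as Question \ref{q1} for arbitrary finite semigroups.

\section{Methods for proving that a finite semigroup is or is not finitely q-based}

Let $U$ be a finite semigroup. Then $\Q(U)$ consists of the semigroups whose elements are separated by homomorphisms into $U$. Since finite semigroups have idempotents, each factor of a finite direct product of finite semigroups embeds into the product. A semigroup is {\em $k$-generated} if it has a generating set with at most $k$ elements.

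Part (i) of the next lemma is standard. Part (ii) is the form for quasi-identities of the principle that a property preserved by all short identities is preserved by all derivations from a finite basis; see O.~Sapir \cite[Fact 2.1]{OS}.

\begin{lemma}\label{method}
For every finite FQB semigroup $U$ there is $k\ge2$ with the following properties.

(i) A semigroup lies in $\Q(U)$ whenever all its $k$-generated subsemigroups do.

(ii) Let $F$ be a semigroup and $\Theta\subseteq F\times F$. Suppose that for each pair $(a,b)\notin\Theta$ and each set of at most $k$ pairs from $\Theta$, some homomorphism from $F$ into a member of $\Q(U)$ identifies these pairs and separates $a$ from $b$. Then for each $(a,b)\notin\Theta$ some homomorphism $F\to U$ identifies all pairs in $\Theta$ and separates $a$ from $b$.
\end{lemma}

\begin{proof}
Let $k\ge2$ bound the number of variables and the number of premises in each member of a finite basis of $\Q(U)$. Then (i) is clear. In (ii), the relation $\Theta$ is closed under every rule with at most $k$ premises that is valid in $U$. Hence $\Theta$ is a congruence and $F/\Theta$ satisfies the basis. So $F/\Theta\in\Q(U)$.
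\end{proof}

In the opposite direction it is enough to consider finite semigroups. This rests on the theorem of Margolis and M.~Sapir \cite{MaS} that every finite semigroup belongs to a locally finite quasivariety with a finite basis of quasi-identities.

\begin{lemma}\label{converse}
Let $U$ be a finite semigroup and $k\ge1$. Suppose that a finite semigroup lies in $\Q(U)$ whenever all its $k$-generated subsemigroups do. Then $U$ is FQB.
\end{lemma}

\begin{proof}
The free semigroup of rank $k$ in the variety generated by $U$ is finite. So finitely many identities of $U$ reduce every word in $k$ variables to one of finitely many representatives. It follows that the quasi-identities of $U$ in $k$ variables are equivalent to a finite set $\Sigma_1$.

A $k$-generated model of $\Sigma_1$ is finite, and it lies in $\Q(U)$. Indeed, the implication from its defining relations to the equality of two distinct elements fails in it, hence fails in $U$, and this gives a separating homomorphism into $U$.

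Let $\Sigma_2$ be a finite basis of a locally finite quasivariety containing $U$. Every finitely generated model of $\Sigma_1\cup\Sigma_2$ is finite, and so lies in $\Q(U)$ by the hypothesis. Therefore $\Sigma_1\cup\Sigma_2$ defines $\Q(U)$.
\end{proof}

An {\em $A$-group} is a finite group whose Sylow subgroups are abelian. We write $\var G$ for the variety generated by a finite group $G$.

\begin{fact}\label{groups}
Let $G$ be a finite group.

(i) {\rm\cite{OP}} The variety $\var G$ has a finite basis of identities.

(ii) {\rm(\cite{Ol1}, see also \cite{FM})} If $G$ is an $A$-group, then $\var G$ has only finitely many subdirectly irreducible members, all of them finite. So their direct product $\widehat G$ is a finite group with $\Q(\widehat G)=\var G$.

(iii) {\rm\cite{Ol2}} The group $G$ is FQB if and only if it is an $A$-group.
\end{fact}

The following consequence is known; see \cite[Section 2]{MSS}.

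\begin{cor}\label{sylow}
A finite semigroup with a subgroup that is not an $A$-group is SNFQB.
\end{cor}

\begin{proof}
Let $U$ be a finite FQB semigroup, $G$ the direct product of its maximal subgroups, and $n=|G|$. The groups in $\Q(U)$ form the quasivariety $\Q(G)$, which is defined within $\Q(U)$ by $x^ny\approx y\approx yx^n$. So $G$ is FQB, and hence an $A$-group. Consequently, every finite group in $\Q(U)$ is an $A$-group.
\end{proof}

Homomorphisms into a cyclic group of order $m$ separate the elements of any finite abelian group whose exponent divides $m$. This gives the next fact.

\begin{fact}\label{char}
Let $\Delta$ be a subgroup of a finite group $\Gamma$, and let $A$ be cyclic of order $m$. If $\gamma\in\Gamma$ is in the kernel of every homomorphism $\Gamma\to A$ that is trivial on $\Delta$, then $\gamma=cg^m\delta$ for some $c\in\Gamma'$, $g\in\Gamma$ and $\delta\in\Delta$.
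\end{fact}

\section{Monomial matrices and essential idempotents}

For a group $G$, let $M_d(G)$ be the inverse monoid of all $d\times d$ matrices over $G\cup\{0\}$ with at most one non-zero entry in each row and each column. Its idempotents are the diagonal matrices with entries $0$ and $1$. The matrices with at most one non-zero entry form the {\em Brandt semigroup} $B_d(G)$. A group homomorphism $G\to H$, applied entrywise, gives a homomorphism $M_d(G)\to M_d(H)$. If $G$ is trivial, then $M_d(G)$ is the symmetric inverse monoid $I_d$, and $B_2(G)$ together with the identity matrix is the Brandt monoid $B_2^1$.

We write $R_e$ and $H_e$ for the $\mathcal R$-class and the $\mathcal H$-class of an idempotent $e$ of a semigroup $T$. Thus $H_e$ is the group of units of $eTe$. If the idempotents of $T$ commute, then each $\mathcal R$-class and each $\mathcal L$-class contains at most one of them, and the Sch\"utzenberger representation \cite[Sections 2.3 and 3.5]{CP} takes the following form.

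\begin{fact}\label{schutz}
Let $T$ be a finite semigroup whose idempotents commute, and let $e=e_1,\dots,e_d$ be all the idempotents of a $\mathcal D$-class. Choose $a_r\in eTe_r$ and $b_r\in e_rTe$ with $a_rb_r=e$, $b_ra_r=e_r$ and $a_1=b_1=e$.

(i) If $r\ne s$, then $a_rb_s\notin H_e$. Each element of $R_e$ has a unique expression $ga_s$ with $g\in H_e$.

(ii) Put $\rho(x)_{rs}=a_rxb_s$ if this element is in $H_e$, and $\rho(x)_{rs}=0$ otherwise. Then $\rho:T\to M_d(H_e)$ is a homomorphism.

(iii) For $x\in eT$ and $g\in H_e$, we have $\rho(x)_{1s}=g$ if and only if $x=ga_s$.
\end{fact}

For the rest of this section $S$ is a finite inverse semigroup with its natural partial order. Recall that distinct $\mathcal D$-related idempotents of $S$ are incomparable.

\begin{definition}
A {\em witness} for an idempotent $e\in S$ is an element $v\in eSe$ such that $v\ne e$ and $gv=g$ for every idempotent $g<e$.
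\end{definition}

Thus $e$ is essential exactly when it has a witness, and $K_e$ consists of $e$ and the witnesses that lie in $H_e$. The equation $gv=g$ says that $g\le v$, so it is equivalent to $vg=g$.

\begin{fact}\label{absorb}
Let $v$ be a witness for $e$ and let $w\in S$. If $w^{-1}w\not\ge e$, then $wv=we$. If $ww^{-1}\not\ge e$, then $vw=ew$.
\end{fact}

\begin{proof}
In the first case $g=ew^{-1}w<e$ and $we=wg$. So $wv=wev=wgv=wg=we$. The second case is dual.
\end{proof}

\begin{lemma}\label{reduce}
For any distinct $u_1,u_2\in S$ there is an idempotent $e$ with a witness $v$ such that every homomorphism separating $e$ from $v$ separates $u_1$ from $u_2$.
\end{lemma}

\begin{proof}
At least one of the idempotents $g=u_1u_1^{-1}$ and $g=u_2u_2^{-1}$ satisfies $gu_1\ne gu_2$, since otherwise $u_1\le u_2\le u_1$. Choose a minimal idempotent $e$ with $eu_1\ne eu_2$, and replace $u_1,u_2$ by $eu_1,eu_2$. By the first remark and the minimality of $e$, we may assume that $u_1u_1^{-1}=e$.

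Put $v=u_2u_1^{-1}\in eSe$. For an idempotent $g<e$ we have $gv=gu_1u_1^{-1}=g$. If $v=e$, then $u_1=u_2u_1^{-1}u_1\le u_2$, whence $u_1=eu_2=u_2$. So $v$ is a witness for $e$. A homomorphism that identifies the original elements also identifies $e$ and $v$.
\end{proof}

\section{Two sufficient conditions under which an inverse semigroup is strongly non-finitely q-based}

For $B_d(G)$ with $d\ge3$, the next theorem follows from the result of Jackson and Volkov \cite{JV} on $3$-nilpotent semigroups. In general there may be no nilpotent semigroup to which their result applies. For instance, the pairs $(E_{ij},j-i)$ and $(0,z)$, where the $E_{ij}$ are the $3\times3$ matrix units and the second components are in $\mathbb Z_3$, form an inverse semigroup that satisfies the hypothesis and has only trivial nilpotent subsemigroups.

\begin{theorem}\label{three}
Let $S$ be a finite inverse semigroup. If the $\mathcal D$-class of an essential idempotent contains at least three idempotents, then $S$ is SNFQB.
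\end{theorem}

\begin{proof}
Let $v$ be a witness for $e$, and let $e_1,e,e_3$ be distinct $\mathcal D$-related idempotents. Choose $x,y\in S$ with
\[
xx^{-1}=e_1,\qquad x^{-1}x=yy^{-1}=e,\qquad y^{-1}y=e_3,
\]
and put $\bar x=xv$. Since $x^{-1}(xy)y^{-1}=e\ne v=x^{-1}(\bar xy)y^{-1}$, we have $xy\ne\bar xy$. On the other hand,
\begin{equation}\label{dead}
zx=z\bar x,\qquad xz_0=\bar xz_0,\qquad xyz=\bar xyz
\end{equation}
for all $z\in\{x,\bar x,y\}$ and $z_0\in\{x,\bar x\}$. Indeed, $z^{-1}z\not\ge e_1$, $z_0z_0^{-1}\not\ge e$ and $zz^{-1}\not\ge e_3$, so Fact \ref{absorb} applies with $w=zx$, $w=z_0$ and $w=yz$ respectively.

Let $(xy)^n$ be idempotent, and put $p=(xy)^nx$ and $q=y(xy)^n$. As $e_1\ne e_3$, the element $xy$ lies in no subgroup. Hence
\begin{equation}\label{and}
py=xq=pq=(xy)^{n+1}\ne xy .
\end{equation}

Suppose that $S\in\Q(U)$ for a finite FQB semigroup $U$. Take $k$ from Lemma \ref{method}, and put $\ell=k+2$ and $N=|U|^\ell+1$. Let $F$ be the free semigroup on the {\em $s$-letters} $s_{ij,t}$ with $1\le i<j\le N$ and the {\em $c$-letters} $c_{i,t}$ with $1\le i\le N$. Here $1\le t\le\ell$, and we call $t$ the {\em level} of the letter. Put ${\bf a}=s_{12,1}c_{1,1}$ and ${\bf b}=s_{12,\ell}c_{2,\ell}$. For all $i<j$ consider the relations
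\begin{gather}
s_{ij,t}\,c_{j,t}=s_{ij,t+1}\,c_{i,t+1}\qquad(1\le t<\ell),\label{links}\\
s_{ij,1}\,c_{i,1}={\bf a},\qquad s_{ij,\ell}\,c_{j,\ell}={\bf b}.\label{ends}
\end{gather}

\begin{claim}\label{pigeon}
A homomorphism $\psi:F\to U$ that satisfies \eqref{links} and \eqref{ends} identifies ${\bf a}$ and ${\bf b}$.
\end{claim}

\begin{proof}
By the choice of $N$, there are $i<j$ with $\psi(c_{i,t})=\psi(c_{j,t})$ for all $t$. The relations with these $i,j$ then form a chain of equalities from $\psi({\bf a})$ to $\psi({\bf b})$.
\end{proof}

A {\em solution} is a homomorphism $F\to S$ that satisfies \eqref{links} and \eqref{ends}. Let $\Theta_0$ be the set of pairs of words identified by all solutions. For $0\le\tau\le\ell$, let $\varphi_\tau:F\to S$ send all $c$-letters to $y$, the $s$-letters of level at most $\tau$ to $x$, and the other $s$-letters to $\bar x$. Then $\varphi_0$ and $\varphi_\ell$ are solutions.

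\begin{claim}\label{gap}
Each pair in $\Theta_0$ is separated either by at most one of $\varphi_1,\dots,\varphi_{\ell-1}$ or by all of them.
\end{claim}

\begin{proof}
Call a word {\em sensitive} if it has the form $s$ or $sc$, where $s$ is an $s$-letter and $c$ is a $c$-letter. A sensitive word has different values under $\varphi_0$ and $\varphi_\ell$. By \eqref{dead}, any other word has the same value under all $\varphi_\tau$.

Let $({\bf w}_1,{\bf w}_2)\in\Theta_0$ be separated by some $\varphi_\tau$. The pair is identified by $\varphi_0$ and by $\varphi_\ell$, so both words are sensitive.

Neither word is a single letter $s$. To see this, compare the homomorphism sending all letters to $x$ with the one sending $s$ to $\bar x$ and all other letters to $x$. By \eqref{dead}, both are solutions, and $s$ is the only word on which they differ. So they cannot both identify $s$ with another word.

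Thus both words have the form $sc$. Let $t_1\le t_2$ be the levels of their $s$-letters. Then $\varphi_\tau$ separates the words exactly when $t_1\le\tau<t_2$. We assume that $t_2-t_1\ge2$ and show that $t_1=1$ and $t_2=\ell$.

For a set $Z$ of letters, let $\psi_Z$ send the $s$-letters in $Z$ to $x$, the other $s$-letters to $p$, the $c$-letters in $Z$ to $y$, and the other $c$-letters to $q$. By \eqref{and}, a word $sc$ takes the value $xy$ if both its letters are in $Z$, and the different value $pq$ otherwise.

Let ${\bf w}$ be either of the two words. If ${\bf w}$ is not a side of any relation, let $Z$ consist of its two letters. If ${\bf w}$ is a side of a relation \eqref{links}, let $Z$ consist of the four letters of that relation. In the latter case the two sides of this relation occur in no other relation, and no other side has both letters in $Z$, because the two letters of a side always have the same level. In both cases $\psi_Z$ is a solution and $\psi_Z({\bf w})=xy$. Since $t_2-t_1\ge2$, the $s$-letter of the other word is not in $Z$. So $\psi_Z$ separates ${\bf w}_1$ from ${\bf w}_2$, which is impossible. Therefore both words are sides of relations \eqref{ends}, and so $t_1=1$ and $t_2=\ell$.
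\end{proof}

Let $\Theta$ consist of the pairs in $\Theta_0$ that are separated by at most one of $\varphi_1,\dots,\varphi_{\ell-1}$. It contains the relations \eqref{links} and \eqref{ends}, but not $({\bf a},{\bf b})$.

Take a pair outside $\Theta$ and at most $k$ pairs from $\Theta$. If the first pair is outside $\Theta_0$, some solution separates it and identifies the others. If it is in $\Theta_0$, then by Claim \ref{gap} all $k+1$ homomorphisms $\varphi_1,\dots,\varphi_{\ell-1}$ separate it, and at least one of them identifies all the chosen pairs from $\Theta$. Lemma \ref{method}(ii) now gives a homomorphism $F\to U$ that satisfies \eqref{links} and \eqref{ends} and separates ${\bf a}$ from ${\bf b}$. This contradicts Claim \ref{pigeon}.
\end{proof}

For the second condition we need elements whose membership in a commutator subgroup cannot be detected with few generators.

\begin{lemma}\label{long}
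Let $G$ be an $A$-group, $p$ a prime divisor of $|G'|$, and $k\ge1$. There are a finite group $\Gamma\in\Q(G)$, subgroups $G_1,G_2$ of $\Gamma$, and a homomorphism $\lambda$ from $V=G_1\cap G_2$ onto $\mathbb Z_p$ such that

(i) $V\subseteq G_1'\cap G_2'$;

(ii) $\lambda$ extends to a homomorphism $\langle V,g_1,\dots,g_k\rangle\to\mathbb Z_p$ for any $g_1,\dots,g_k\in G_1$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. If its normalizer centralized $P$, then by Burnside's theorem $G$ would have a normal $p$-complement. This complement would contain $G'$, contrary to the choice of $p$. Since $P$ is abelian, it follows that some element $t$ of order prime to $p$ normalizes $P$ and does not centralize it. By coprime action, $V_0=[P,t]$ is a non-trivial abelian $p$-group with $[V_0,t]=V_0$. Put $E=V_0\rtimes\langle t\rangle\le G$, and let $\pi:E\to\langle t\rangle$ be the projection.

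Let $X$ be the set of all surjective homomorphisms $\langle t\rangle^{k+1}\to\langle t\rangle$, and put $\Gamma=E^X\times\langle t\rangle$. Let $G_1$ consist of the elements $((g_\xi)_{\xi\in X},1)$ for which there is $z\in\langle t\rangle^{k+1}$ with $\pi(g_\xi)=\xi(z)$ for all $\xi$. Let $G_2$ consist of the elements $((g)_{\xi\in X},\pi(g))$ with $g\in E$. Then $V$ is the diagonal copy of $V_0$. Let $\lambda$ be induced by any surjective homomorphism $\lambda_0:V_0\to\mathbb Z_p$.

We have $G_2'=V$. The group $G_1$ contains $V_0^X$, and each coordinate takes the value $t$ on some element of $G_1$. Hence $V_0^X\subseteq G_1'$, and (i) holds.

By the Smith normal form, any $k$ elements of $\langle t\rangle^{k+1}$ lie in the kernel of some $\xi\in X$. So for $g_1,\dots,g_k\in G_1$ there is a coordinate in which the whole group $\langle V,g_1,\dots,g_k\rangle$ projects into $V_0$. This projection followed by $\lambda_0$ extends $\lambda$.
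\end{proof}

\begin{theorem}\label{prime}
Let $e$ and $f$ be distinct $\mathcal D$-related idempotents of a finite inverse semigroup $S$, and let $G$ be a subgroup of $S$. If $|K_e|$ and $|G'|$ have a common prime divisor $p$, then $S$ is SNFQB.
\end{theorem}

\begin{proof}
By Corollary \ref{sylow} we may assume that $G$ is an $A$-group. Suppose that $S\in\Q(U)$ for a finite FQB semigroup $U$, and take $k$ from Lemma \ref{method}. Identify $\mathbb Z_p$ with a subgroup of $K_e$, written multiplicatively.

Apply Lemma \ref{long} and put $r=2^{|U|+1}+1$. From now on $\Gamma,G_1,G_2,V$ denote the $r$-th direct powers of the groups given by the lemma, and $\lambda:V\to\mathbb Z_p$ denotes the product of the $r$ coordinate homomorphisms. We still have $V=G_1\cap G_2$, and property (ii) still holds, since it can be applied in each coordinate. Put $W=\ker\lambda$.

Let $O$ be the quotient of the set $G_1\times G_2$ under the identifications $(g_1w,g_2)=(g_1,wg_2)$ for $w\in W$, and write $[g_1,g_2]$ for the class of $(g_1,g_2)$. The group $G_1$ acts on $O$ from the left, $G_2$ acts from the right, and the actions commute. Let $Z$ be the disjoint union of $G_1$, $G_2$, $O$ and $\{0\}$. It is a semigroup under the two group operations and the two actions, all other products being $0$.

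Choose $a\in S$ with $aa^{-1}=e$ and $a^{-1}a=f$, and let $Y$ be the subsemigroup generated by $e,f,a$. We have $ea=af=a$, while $ef,fe,ae,fa,aa$ lie strictly below $e$ in the $\mathcal J$-order. So $I=Y\setminus\{e,f,a\}$ is an ideal of $Y$ whose elements lie strictly below $e$ in this order. The following triples form a subsemigroup $T$ of $Y\times\Gamma\times Z$:
\[
(e,g_1,g_1),\qquad(f,g_2,g_2),\qquad(a,g_1g_2,[g_1,g_2]),\qquad(y,g,0),
\]
where $g_1\in G_1$, $g_2\in G_2$, $y\in I$ and $g\in\Gamma$. The next two claims contradict Lemma \ref{method}(i).

\begin{claim}
Every $k$-generated subsemigroup of $T$ lies in $\Q(S)$.
\end{claim}

\begin{proof}
For a group $H$ with $V\le H\le G_1$, let $T_H$ be the subsemigroup of $T$ obtained by requiring $g_1\in H$ in the list above. Any $k$ elements of $T$ lie in some $T_H$ such that $H$ is generated by $V$ and $k$ further elements. Extend $\lambda$ to $\chi:H\to\mathbb Z_p$. Define $\theta:T_H\to S$ by sending the four kinds of triples to
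\[
\chi(g_1),\qquad f,\qquad\chi(g_1)a,\qquad y
\]
respectively. This is well defined because $\chi$ is trivial on $W$.

Consider two triples with first components $y_1,y_2$. If $y_1y_2\notin I$, then $(y_1,y_2)$ is one of $(e,e)$, $(e,a)$, $(a,f)$, $(f,f)$, and $\theta$ evidently preserves the product. If $y_1y_2\in I$, we must show that the factors from $\mathbb Z_p$ disappear in the product of the images. If $y_2\in\{e,a\}$, then $y_1\ne e$, so $y_1^{-1}y_1\not\ge e$, and Fact \ref{absorb} removes the factor in front of $y_2$. If $y_1\in\{e,a\}$, the same fact with $w=y_1y_2$ then removes the factor in front of $y_1$. So $\theta$ is a homomorphism.

Two distinct elements of $T_H$ with the same image in $Y\times\Gamma$ have third components $[g_1w,g_2]$ and $[g_1,wg_2]$ for some $w\in V\setminus W$. They are separated by $\theta$. Since $Y\times\Gamma\in\Q(S)$, we conclude that $T_H\in\Q(S)$.
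\end{proof}

\begin{claim}
The semigroup $T$ does not lie in $\Q(U)$.
\end{claim}

\begin{proof}
Let $\psi:T\to U$ be a homomorphism. Its restrictions to the triples of the first two kinds give homomorphisms $\psi_i:G_i\to U$ for $i=1,2$. The images under $\psi_i$ of the $r$ direct factors of $G_i$ commute with one another, so the non-abelian ones are pairwise distinct subsets of $U$. By the choice of $r$, there is a coordinate in which both factors have abelian images. By Lemma \ref{long}(i), both $\psi_1$ and $\psi_2$ are trivial on the corresponding factor $V^*$ of $V$.

Put $o=(a,1,[1,1])$. The set of all $w\in V$ with $\psi_1(w)\psi(o)=\psi(o)\psi_2(w)$ is closed under multiplication and contains $W$ and $V^*$. Since $\lambda(V^*)=\mathbb Z_p$, this set is $V$. So for $w\in V\setminus W$, every homomorphism $T\to U$ identifies the distinct elements $(a,w,[w,1])$ and $(a,w,[1,w])$.
\end{proof}

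Therefore no such $U$ exists, and $S$ is SNFQB.
\end{proof}

\section{A family of finitely q-based inverse monoids}

In this section $G$ is an $A$-group, $m$ is a divisor of the exponent of $G$ that is coprime to $|G'|$, and $A$ is the cyclic group of order $m$. Then $A\in\var G$. The $|G'|$-th power of any product of commutators is trivial in $G$, and hence throughout $\var G$. Thus
\begin{equation}\label{coprime}
\text{if }\Gamma\in\var G,\text{ then every element of }\Gamma'\text{ has order coprime to }m.
\end{equation}
With $\widehat G$ as in Fact \ref{groups}(ii), define the finite inverse monoid
\[
U(G,m)=M_1(\widehat G)\times\prod_N\bigl(B_2(A)\cup N\bigr),
\]
where $N$ runs over those subgroups of the group of units of $M_2(A)$ that belong to $\var G$.

Every subgroup of a homomorphic image of a finite semigroup $T$ is an image of a subgroup of $T$. Also, the invertible matrices in a subsemigroup of $M_2(A)$, if there are any, form a group. This gives the following.

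\begin{fact}\label{member}
A finite semigroup $T$ lies in $\Q(U(G,m))$ if and only if its subgroups belong to $\var G$ and its homomorphisms into $M_1(\widehat G)$ and $M_2(A)$ separate its elements.
\end{fact}

\begin{lemma}\label{regular}
Let $T$ be a finite semigroup whose idempotents commute and whose subgroups belong to $\var G$. Let the $\mathcal D$-class of an idempotent $e$ contain exactly $d$ idempotents, and let $u\in R_e$, $v\in eT$ and $u\ne v$.

(i) If $d=1$, then a homomorphism $T\to M_1(\widehat G)$ separates $u$ from $v$.

(ii) If $d=2$, then either a homomorphism $T\to M_2(A)$ separates $u$ from $v$, or $v=cg^mu$ for some $c\in H_e'$ and $g\in H_e$.
\end{lemma}

\begin{proof}
In the notation of Fact \ref{schutz}, write $u=g_0a_s$, so that $\rho(u)_{1s}=g_0$. We compose $\rho$ with a homomorphism from $H_e$ into $\widehat G$ or $A$, applied entrywise. If $\rho(v)_{1s}=0$, the trivial homomorphism will do. Otherwise $v=hu$ with $h\in H_e\setminus\{e\}$, and any homomorphism that is non-trivial on $h$ will do. Now use Fact \ref{groups}(ii) for (i) and Fact \ref{char} for (ii).
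\end{proof}

The next proof begins by passing to a pair of elements that is identified by every relevant non-unit. A reduction of this kind is used for left regular bands in \cite[Section 4]{MSS}.

\begin{theorem}\label{fqb}
The monoid $U=U(G,m)$ is finitely q-based.
\end{theorem}

\begin{proof}
By Fact \ref{groups}(i), there is $k\ge8$ such that $\var G$ is defined by identities in $k$ variables. Let $T$ be a finite semigroup whose $k$-generated subsemigroups lie in $\Q(U)$. The subgroups of $T$ then belong to $\var G$. By Lemma \ref{converse} and Fact \ref{member}, it suffices to separate any distinct $u_0,v_0\in T$ by a homomorphism into $M_1(\widehat G)$ or $M_2(A)$.

Adjoin a new identity element $1$, and keep the name $T$. Any eight elements now lie in a submonoid whose elements are separated by monoid homomorphisms into $M_1(\widehat G)$ and $M_2(A)$. (To separate $1$ from the rest, send the rest to zero.) Such a submonoid can be represented by partial injections of a finite set. It follows that the idempotents of $T$ commute, and that for every idempotent $e$ and every $x\in T$,
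\begin{equation}\label{comm}
exe\in H_e\quad\text{implies}\quad ex=xe=exe .
\end{equation}
Indeed, a power of $exe$ equals $e$, so the injection $x$ maps the domain of $e$ onto itself.

\begin{claim}\label{critical}
There are idempotents $e,f$ and distinct $u,v\in eTf$, of the form $u=su_0t$ and $v=sv_0t$ with $s,t\in T$, such that $xu=xv$ for all $x\in eTe\setminus H_e$ and $uy=vy$ for all $y\in fTf\setminus H_f$.
\end{claim}

\begin{proof}
Among all idempotents $e,f$ for which $eTf$ contains two distinct elements $u=su_0t$ and $v=sv_0t$, choose a pair with $|eTe|+|fTf|$ minimal. There is at least one candidate, namely $e=f=1$.

The non-units of $eTe$ are closed under multiplication. So every sufficiently long product of them can be written as $agb$, where $a,g,b$ are non-units of $eTe$ and $g$ is idempotent. Since $|gTg|<|eTe|$, minimality gives $gbu=gbv$. Hence we can multiply $u$ and $v$ on the left by non-units of $eTe$ only finitely many times while keeping them distinct. Do so for as long as possible, and then do the same on the right with non-units of $fTf$. The second step preserves the property obtained in the first.
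\end{proof}

Fix such $e,f,u,v$. It remains to separate $u$ from $v$.

Given at most four further elements of $T$, let $T_0$ be the submonoid that they generate together with $e,f,u,v$. There are a monoid homomorphism $\varphi$ from $T_0$ into $M_1(\widehat G)$ or $M_2(A)$ and a position $(i,j)$ with $\varphi(u)_{ij}\ne\varphi(v)_{ij}$. We call these data a {\em test} for the given elements, and abbreviate $\varphi(x)_{rs}$ to $x_{rs}$. Since $u,v\in eTf$, we have $e_{ii}=f_{jj}=1$. For every $x\in T_0$,
\begin{equation}\label{unit}
x_{ii}\ne0\ \text{ implies }\ exe\in H_e,\qquad x_{jj}\ne0\ \text{ implies }\ fxf\in H_f .
\end{equation}
Indeed, if $x_{ii}\ne0$, then $(exeu)_{ij}=x_{ii}u_{ij}\ne x_{ii}v_{ij}=(exev)_{ij}$, and Claim \ref{critical} applies. The second implication is dual.

\medskip
{\bf Case 1:} one of $u,v$, say $u$, belongs to $R_e$.

We use the notation of Fact \ref{schutz}. In a test that includes $a_r$ and $b_r$, the equality $a_rb_r=e$ gives an index $i_r$ with $(a_r)_{i\,i_r}\ne0$ and $(b_r)_{i_r\,i}\ne0$. Here $i_1=i$. If $i_r=i_s$, then $(a_rb_s)_{ii}\ne0$, so $a_rb_s\in H_e$ by \eqref{unit}, and $r=s$. Our matrices have at most two rows. If $d\ge3$, a test for $a_2,b_2,a_3,b_3$ would produce three distinct indices. So $d\le2$.

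By Lemma \ref{regular}, we need only exclude the possibility that $d=2$ and $v=cg^mu$ with $c\in H_e'$ and $g\in H_e$. Take a test for $a_2,b_2,c,g$. Since $i_2\ne i$, it takes values in $M_2(A)$. The element $a_2e=a_2b_1$ is a non-unit of $eTe$, and hence so is $a_2eb_2$. By \eqref{unit}, $(a_2eb_2)_{ii}=0$, which means that $e_{i_2i_2}=0$. Thus $\varphi(e)$ has just one non-zero entry, and $\varphi(c),\varphi(g)$ lie in a copy of $A$ with identity element $\varphi(e)$. Then $\varphi(g^m)=\varphi(e)$, and $\varphi(c)=\varphi(e)$ by \eqref{coprime}. So $\varphi(v)=\varphi(u)$, contrary to the definition of a test.

\medskip
{\bf Case 2:} neither $u$ nor $v$ belongs to $R_e$.

In any test, $w_{ij}\ne0$ for some $w\in\{u,v\}$. If $z_{ji}\ne0$ for some $z\in T_0$, then $(wz)_{ii}\ne0$, so $wze\in H_e$ and $w\in R_e$. Hence $z_{ji}=0$ for all $z\in T_0$. Taking $z=1$ shows that $i\ne j$. After renumbering, every test has $(i,j)=(1,2)$ and takes values in the upper triangular matrices of $M_2(A)$. Such a matrix is either diagonal or has its only non-zero entry in position $(1,2)$.

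For $x\in T$, put $\alpha(x)=exe$ if $exe\in H_e$, and $\alpha(x)=0$ otherwise. Define $\beta(x)$ in the same way with $f$ in place of $e$. The diagonal entries of triangular matrices are multiplicative, and every element of a subgroup has a power equal to its identity element. Together with \eqref{unit}, this shows that in every test and for all $x\in T_0$,
\begin{equation}\label{iff}
\alpha(x)\ne0\iff x_{11}\ne0,\qquad\beta(x)\ne0\iff x_{22}\ne0 .
\end{equation}
A test for $x,y$ shows that $\alpha(xy)\ne0$ exactly when $\alpha(x)$ and $\alpha(y)$ are both non-zero. In that case $\alpha(xy)=\alpha(x)\alpha(y)$ by \eqref{comm}. So $\alpha:T\to H_e\cup\{0\}$ is a homomorphism, and likewise $\beta:T\to H_f\cup\{0\}$.

Call $w\in eTf$ {\em degenerate} if one of the following holds:

(D1) $w=exf$ for some $x\in T$ with $\alpha(x)\ne0$ or $\beta(x)\ne0$;

(D2) $w=exyf$ for some $x,y\in T$ with $\alpha(x)=0$ and $\beta(y)=0$.

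\noindent By \eqref{iff}, $w_{12}=0$ in every test that includes the elements occurring in such an expression. If $u$ and $v$ were both degenerate, one test would include the elements needed for both, and would give $u_{12}=v_{12}=0$. So we may assume that $u$ is not degenerate.

The group $\Gamma=H_e\times H_f$ acts on $eTf$ by $(g_1,g_2)\cdot w=g_1wg_2^{-1}$. Since $\alpha$ and $\beta$ are homomorphisms, this action preserves (D1) and (D2). So no element of the orbit $\Gamma\cdot u$ is degenerate. Let $\Delta$ be the stabilizer of $u$, and let $\chi:\Gamma\to A$ be a homomorphism that is trivial on $\Delta$. For $x\in T$ define a $2\times2$ matrix $\sigma(x)$ by
\[
\begin{array}{ll}
\sigma(x)_{11}=\chi(\alpha(x),f)&\text{if }\alpha(x)\ne0,\\[2pt]
\sigma(x)_{22}=\chi(e,\beta(x))^{-1}&\text{if }\beta(x)\ne0,\\[2pt]
\sigma(x)_{12}=\chi(\gamma)&\text{if }exf=\gamma\cdot u\text{ with }\gamma\in\Gamma,
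\end{array}
\]
all remaining entries being $0$.

\begin{claim}
The map $\sigma$ is a homomorphism from $T$ into $M_2(A)$.
\end{claim}

\begin{proof}
If $\sigma(x)_{12}\ne0$, then $exf$ does not satisfy (D1), so the diagonal of $\sigma(x)$ is zero. Hence $\sigma(x)\in M_2(A)$. The diagonal entries are multiplicative. It remains to compare $\sigma(xy)$ and $\sigma(x)\sigma(y)$ in position $(1,2)$.

If $\alpha(x)\ne0$, then $\sigma(x)$ is diagonal and $exyf=\alpha(x)(eyf)$ by \eqref{comm}. Both entries then equal $\sigma(x)_{11}\sigma(y)_{12}$. If $\beta(y)\ne0$, then $\sigma(y)$ is diagonal and $exyf=(exf)\beta(y)$. Both entries then equal $\sigma(x)_{12}\sigma(y)_{22}$. If $\alpha(x)=0$ and $\beta(y)=0$, then $exyf$ satisfies (D2) and so is outside $\Gamma\cdot u$. Both entries are then zero.
\end{proof}

We have $\sigma(u)_{12}=1$. If $v\notin\Gamma\cdot u$, then $\sigma(v)_{12}=0$, and the trivial $\chi$ gives a separating homomorphism. If $v=\gamma\cdot u$, it suffices to find $\chi$ with $\chi(\gamma)\ne1$.

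Suppose there is no such $\chi$. By Fact \ref{char}, $v=cg^m\cdot u$ with $c\in\Gamma'$ and $g\in\Gamma$. Take a test for the four components of $c$ and $g$. On the subgroup $\langle c,g\rangle$ of $\Gamma$, the formula $\mu(g_1,g_2)=(g_1)_{11}\bigl((g_2)_{22}\bigr)^{-1}$ defines a homomorphism into $A$, and $v_{12}=\mu(cg^m)u_{12}$. But $\mu(g^m)=1$, and $\mu(c)=1$ by \eqref{coprime}. So $v_{12}=u_{12}$, contrary to the definition of a test.

In both cases $u$ and $v$, and with them $u_0$ and $v_0$, are separated as required. Therefore $U$ is FQB.
\end{proof}

\begin{cor}\label{brandt}
The Brandt monoid $B_2^1$ is finitely q-based. In particular, there is a finite FQB semigroup without a finite basis of identities.
\end{cor}

\begin{proof}
If $G$ is trivial and $m=1$, then $U(G,m)$ is the direct product of $B_2^1$ and the two-element semilattice. It generates $\Q(B_2^1)$. The second statement now follows from \cite{P}.
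\end{proof}

No smaller example exists, because every semigroup with at most five elements has a finite basis of identities \cite{Tr}.

\section{A description of the strongly non-finitely q-based inverse semigroups}

\begin{theorem}\label{main}
For a finite inverse semigroup $S$ the following are equivalent:

(i) $S$ is not strongly non-finitely q-based;

(ii) $S$ satisfies Conditions {\rm(C1)}, {\rm(C2)} and {\rm(C3)};

(iii) $S$ embeds into a finite FQB inverse monoid.

\noindent In particular, it is decidable whether a finite inverse semigroup is SNFQB.
\end{theorem}

\begin{proof}
Corollary \ref{sylow} and Theorems \ref{three} and \ref{prime} show that (i) implies (ii). Clearly (iii) implies (i).

Assume (ii). The direct product $G$ of the maximal subgroups of $S$ is an $A$-group by (C1). Let $n$ be its exponent, $m$ the largest divisor of $n$ coprime to $|G'|$, and $A$ the cyclic group of order $m$. Note that $n/m$ is coprime to $m$. We show that $S\in\Q(U(G,m))$. By Fact \ref{member} and Lemma \ref{reduce}, it suffices to separate each essential idempotent $e$ from each of its witnesses $v$ by a homomorphism into $M_1(\widehat G)$ or $M_2(A)$.

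By (C2) and Lemma \ref{regular} with $u=e$, this can be done unless the $\mathcal D$-class of $e$ has two idempotents and $v=cg^m$ with $c\in H_e'$ and $g\in H_e$. In that situation $v\in K_e$, so the order of $v$ divides $m$ by (C3). On the other hand $v^{n/m}\in H_e'$, so the order of $v$ is coprime to $m$. Hence $v=e$, a contradiction.

Thus $S$ embeds into a finite direct power of $U(G,m)$. This power is an inverse monoid, and it is FQB by Theorem \ref{fqb}.
\end{proof}

For the two standard families of inverse semigroups we can decide the FQB property itself. The cases with $d\ge3$ below also follow from \cite{JV}.

\begin{cor}\label{families}
Let $d\ge2$ and let $G$ be a finite group.

(i) The symmetric inverse monoid $I_d$ is FQB if $d=2$, and SNFQB otherwise.

(ii) The Brandt semigroup $B_d(G)$ is FQB if $d=2$ and $G$ is abelian, and SNFQB otherwise.
\end{cor}

\begin{proof}
In both families an idempotent $e$ with one non-zero entry has the zero matrix as a witness, and its $\mathcal D$-class has $d$ idempotents. In $B_d(G)$ we also have $K_e\cong G$. So the negative statements follow from Theorem \ref{main}.

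The monoids $I_2$ and $U(\mathbb Z_2,1)=M_1(\mathbb Z_2)\times B_2^1\times I_2$ generate the same quasivariety. So $I_2$ is FQB.

Let $G$ be abelian of exponent $m$, and let $A$ be cyclic of order $m$. Then $\Q(B_2(G))=\Q(B_2(A))$. We show that this quasivariety is defined within $\Q(U(A,m))$ by the identity
\[
(x^{2m}yx^{2m})^{2m+1}\approx x^{2m}yx^{2m},
\]
which holds in $B_2(A)$. It is enough to consider a subsemigroup $T$ of one factor of $U(A,m)$ that satisfies the identity. The factor $M_1(\widehat A)$ lies in $\Q(M_1(A))$, and $M_1(A)$ embeds into $B_2(A)$. If $T\subseteq B_2(A)\cup N$ and $T\not\subseteq B_2(A)$, then $T$ contains the identity matrix and so satisfies $y^{2m+1}\approx y$. As its idempotents commute, $T$ is then a semilattice of groups from $\var A$. Hence $T\in\Q(M_1(A))$.
\end{proof}

\section{Direct products and subsemigroups of finitely q-based finite semigroups}

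The class of finite FQB groups is closed under subgroups and finite direct products. Both properties fail for inverse semigroups. Let $S_3$ be the symmetric group of order six.

\begin{ex}
The semigroups $S_3$ and $B_2(\mathbb Z_3)$ are FQB, while $S_3\times B_2(\mathbb Z_3)$ is SNFQB.
\end{ex}

\begin{proof}
The factors are FQB by Fact \ref{groups}(iii) and Corollary \ref{families}. For an idempotent $e$ of the product whose second component is non-zero, we have $|K_e|=3=|S_3'|$. So Theorem \ref{prime} applies.
\end{proof}

For a group homomorphism $\eta:H\to K$, let $C(\eta)$ be the two-element chain of groups $H\cup K$ in which $H$ acts on the ideal $K$ through $\eta$. The map that equals $\eta$ on $H$ and fixes $K$ is a retraction of $C(\eta)$ onto $K$.

\begin{ex}
Let $\eta:\mathbb Z_9\to\mathbb Z_3$ be reduction modulo $3$. The inverse monoid $S=C(\eta)\times S_3$ is not FQB, although it embeds into a finite FQB inverse monoid.
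\end{ex}

\begin{proof}
The subgroups of $S$ are $A$-groups, and each $\mathcal D$-class has one idempotent. So the embedding exists by Theorem \ref{main}.

Given $k$, apply Lemma \ref{long} to $G=S_3$ and $p=3$. Choose $w\in V$ with $\lambda(w)=1$, where $\mathbb Z_3$ is written additively. As $w$ lies in the commutator subgroup of a group from $\Q(S_3)$, it has order three. Let $\zeta:\mathbb Z_9\to G_1$ send $1$ to $w$, and put $T=C(\zeta)$.

Any $k$ elements of $T$ lie in a subsemigroup $\mathbb Z_9\cup H$, where $V\le H\le G_1$ and $\lambda$ extends to $H$. This extension and the identity map of $\mathbb Z_9$ form a homomorphism into $C(\eta)$. Together with the retraction onto $H\in\Q(S_3)$, it separates the elements of $\mathbb Z_9\cup H$. So all $k$-generated subsemigroups of $T$ lie in $\Q(S)$.

No homomorphism $T\to S_3$ separates the elements $0$ and $3$ of $\mathbb Z_9$. A homomorphism $T\to C(\eta)$ that separates them sends $1\in\mathbb Z_9$ to an element of order nine. Its composite with the retraction onto $\mathbb Z_3$ is then non-zero on $1\in\mathbb Z_9$, and hence on $w$. This is impossible because $w\in G_1'$. Therefore $T\notin\Q(S)$, and $S$ is not FQB by Lemma \ref{method}(i).
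\end{proof}

\end{document}
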